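\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\PSigmaL}{P\Sigma L}
\DeclareMathOperator{\AGammaL}{A\Gamma L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\Line}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Edge-transitive decompositions of Johnson graphs}
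\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the edges of a graph is a \emph{transitive decomposition} when some group of automorphisms permutes its parts transitively. Devillers, Giudici, Li and Praeger described the transitive decompositions of Johnson graphs whose group is arc-transitive and is primitive on the parts. We extend their main theorem by dropping primitivity and weakening arc-transitivity to edge-transitivity. We also show that no such theorem holds for vertex-transitive groups, since every connected graph is then a component of some part.
\end{abstract}

\section{Introduction}

Let $\P$ be a partition of the edge set of a graph $\Gamma$ into two or more parts. Then $\P$ is a \emph{decomposition} of $\Gamma$, and its parts, viewed as subgraphs without isolated vertices, are its \emph{divisors}. If $G\leqslant\Aut(\Gamma)$ preserves $\P$ and acts on it transitively or primitively, then $(\Gamma,\P)$ is called \emph{$G$-transitive} or \emph{$G$-primitive} respectively. For complete graphs with $G$ doubly transitive, such decompositions were studied by Cameron and Korchm\'aros \cite{CK} and by Sibley \cite{sibley}. Li, Lim and Praeger \cite{LLP} treated the homogeneous factorisations of complete graphs with edge-transitive factors. Here a \emph{homogeneous factorisation} is a $G$-transitive decomposition in which the kernel of $G$ on $\P$ is vertex-transitive.

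Fix a set $X$ of size $n$ and an integer $k$ with $2\leq k\leq n/2$. The vertices of the \emph{Johnson graph} $J(n,k)$ are the $k$-subsets of $X$, and its edges are the pairs of $k$-subsets whose union has size $k+1$. Cuaresma, Giudici and Praeger \cite{CGP} classified its homogeneous factorisations. Devillers, Giudici, Li and Praeger \cite{DGLP} classified its $G$-primitive decompositions for arc-transitive $G$. Their main theorem says that the divisors are matchings, unions of cycles or unions of cliques, unless they appear in a short table. We know of no later extension of that theorem. Every transitive decomposition refines a primitive one, but the theorem does not say what the refinements are.

We remove the primitivity hypothesis altogether, and require only that $G$ be edge-transitive. Throughout, a \emph{union} of graphs means a vertex-disjoint union of one or more isomorphic copies.

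\begin{theorem}\label{thm:main}
Let $G$ be an edge-transitive group of automorphisms of $\Gamma=J(n,k)$, where $2\leq k\leq n/2$, and let $(\Gamma,\P)$ be any $G$-transitive decomposition. Then one of the following holds:
\begin{enumerate}
\item the divisors are matchings, unions of cycles or, if $G$ is not arc-transitive, unions of stars;
\item the divisors are unions of $K_{n-k+1}$, $K_{k+1}$ or $K_5$;
\item $G$ has a subgroup $G_1$ such that $\Gamma$, $G_1$ and the divisors are as in a row of Table~$\ref{tab:arc}$ or Table~$\ref{tab:edge}$.
\end{enumerate}
Conversely, each graph listed in the tables is a divisor of a $G_1$-transitive decomposition of $\Gamma$.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{Divisors for Theorem \ref{thm:main} with $G_1$ arc-transitive}\label{tab:arc}
\begin{tabular}{|llll|}
\hline
$\Gamma$ & $G_1$ & Divisor & Comments\\
\hline\hline
$J(24,4)$ & $M_{24}$ & $J(8,4)$ & Proposition \ref{prop:jordan}\\
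$J(12,4)$ & $M_{12}$ & $J(6,4)$, $2J(6,4)$, $\Sigma$ & Proposition \ref{prop:M12}\\
$J(23,3)$ & $M_{23}$ & $J(7,3)$ & Proposition \ref{prop:jordan}\\
$J(11,3)$ & $M_{11}$ & $\Pet$, $2\,\Pet$, $11\,\Pet$, & Proposition \ref{prop:M11}\\
 & & $K_3\,\square\,K_3$, $J(5,2)$, $\Pi$ & \\
$J(9,3)$ & $\PGammaL(2,8)$ & $\PSL(2,8)$-orbit, Heawood graph & Proposition \ref{prop:PGammaL}\\
$J(6,3)$ & $A_6$ & $\Pet$ & Proposition \ref{prop:A6}\\
$J(22,2)$ & $M_{22}$ & $J(6,2)$ & Proposition \ref{prop:jordan}\\
$J(2^d,2)$ & $\AGL(d,2)$ & $K_{2,2,2}$, $2^{d-2}K_{2,2,2}$ & $d\geq3$\\
$J(16,2)$ & $C_2^4\rtimes A_7$ & $K_{2,2,2}$, $4K_{2,2,2}$ & Proposition \ref{prop:jordan}\\
$J(q+1,2)$, & $\PGL(2,q)$ & $J(q_0+1,2)$ & $3\leq q_0<q$\\
$q\geq4$ & or $M(s,q)$ & $\Theta(q_0)$ & $q_0\equiv1\pmod4$\\
 & & $\Line(\Pet)$ & $q$ a power of $9$\\
 & & $\Cay(U,S)$ & Construction \ref{con:cayley}\\
\hline
\end{tabular}
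\end{table}

\begin{table}[ht]
\centering\small
\caption{Divisors for Theorem \ref{thm:main} with $G_1$ not arc-transitive}\label{tab:edge}
\begin{tabular}{|llll|}
\hline
$\Gamma$ & $G_1$ & Divisor & Comments\\
\hline\hline
$J(q+1,2)$, & $\PSL(2,q)$ & $J(q_0+1,2)$ & $q_0<q$\\
$q\equiv3\pmod4$, & & $\Cay(U,S)$ & Construction \ref{con:cayley}(1)\\
$q\geq7$ & & $\Sub(K_4)$, $K_{2,2,2}$ & $q\equiv1\pmod3$\\
 & & $\Sub_2(K_4)$, $2K_{2,2,2}$, $\Line(\text{cube})$ & $q\equiv7\pmod{24}$\\
 & & $\Sub_2(\Pet)$, $\Sub(J(5,2))$ & $q\equiv1,4\pmod{15}$\\
 & & $5K_{2,2,2}$, $\Line(\text{dodecahedron})$ & $q\equiv1,4\pmod{15}$\\
 & & $\Sub_2(K_6)$, $\Line(\text{dodecahedron})$, $\Phi$ & $q\equiv1\pmod5$\\
$J(8,2)$ & $\AGammaL(1,8)$ & $\Sub(K_4)$, $K_{2,2,2}$ & Construction \ref{con:poly}\\
 & & $\Sub_2(K_4)$, $2K_{2,2,2}$, $\Line(\text{cube})$ & Construction \ref{con:poly}\\
 & & $\AGL(1,8)$-orbit & see \cite{CGP}\\
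\hline
\end{tabular}
\end{table}

The tables use the following notation. The Petersen graph is $\Pet$, and $\Line(\Lambda)$ is the line graph of $\Lambda$. Replacing each edge of $\Lambda$ by one path of length two gives $\Sub(\Lambda)$, and replacing it by two such paths gives $\Sub_2(\Lambda)$. The vertices of $\Phi$ are the edges of an icosahedron, adjacent when they meet but lie in no common face. The number $q_0$ is the order of a subfield of $\GF(q)$, and $\Theta(q_0)$ is either of the two isomorphic orbits of $\PSL(2,q_0)$ on the edges of $J(q_0+1,2)$. The graphs $\Sigma$ and $\Pi$ are those of \cite{DGLP}, and the groups $M(s,q)$ are defined in Section~\ref{sec:groups}.

Table \ref{tab:edge} gives new examples even among primitive decompositions. For instance, $J(8,2)$ splits into seven line graphs of cubes, and $J(12,2)$ into eleven line graphs of dodecahedra. Our argument also settles a case left open in \cite[Remark 8.28]{DGLP}; see Corollary \ref{cor:remark}.

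Like \cite[Theorem 1.1]{DGLP}, Theorem \ref{thm:main} does not record the number of components in its first two cases. Those numbers are found in the body of \cite{DGLP} for the decompositions considered there. We find them only when $G\geqslant A_n$ and $n\geq7$, which covers all $k\geq5$ (Proposition \ref{prop:An}).

Our second theorem shows that the hypothesis on $G$ cannot be relaxed to vertex-transitivity, even if primitivity is restored.

\begin{theorem}\label{thm:wild}
Let $k\in\{2,3\}$ and let $\Lambda$ be a finite connected graph with at least one edge. For infinitely many $n$ there is a $G$-primitive decomposition of $J(n,k)$, with $G$ vertex-transitive, in which every divisor has a component isomorphic to $\Lambda$.
\end{theorem}

The proof in \cite{DGLP} runs through the maximal subgroups of $G$. We work mainly inside a vertex stabiliser, whose subgroups determine the components of a divisor. The classification of finite simple groups enters through the list of multiply transitive groups. Numbered references to \cite{DGLP} follow its arXiv version.

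\section{General constructions}

From now on $\Gamma=J(n,k)$ and $e=\{A,B\}$ is an edge. We write $G_e$ for its stabiliser and $G_{AB}$ for $G_A\cap G_B$. For $Y\subseteq X$, we write $\overline Y=X\setminus Y$, and $G_Y$ and $G_{(Y)}$ denote the setwise and pointwise stabilisers. The subgraph induced on the $k$-subsets of $Y$ is $J(Y,k)$. The material of this section is standard, and is essentially in \cite[Section 2]{DGLP}.

\begin{construction}\label{con:general}
Let $G$ be edge-transitive and let $G_e\leqslant H<G$. Put $P=e^H$ and $\P=P^G$.
\end{construction}

The $G$-transitive decompositions are the block systems for $G$ on edges that have more than one block. So Construction \ref{con:general} produces exactly these decompositions, and $H$ is the stabiliser of $P$. \emph{The letters $H$ and $P$ keep this meaning in Sections $2$--$8$.} A $G$-transitive decomposition is also transitive for every edge-transitive subgroup of $G$.

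\begin{construction}\label{con:classic}
Grouping the edges $\{A,B\}$ according to $A\cap B$, to $A\cup B$, or to the symmetric difference $A\ominus B$ gives decompositions $\P_\cap$, $\P_\cup$ and $\P_\ominus$. Their divisors are $K_{n-k+1}$, $K_{k+1}$ and matchings respectively.
\end{construction}

\begin{construction}\label{con:design}
Suppose that the edge-transitive group $G\leqslant S_n$ preserves a Steiner system $S(k+1,l,n)$ with $l<n$. The graphs $J(h,k)$, for $h$ a block, form a $G$-transitive decomposition.
\end{construction}

Identify the neighbourhood $\Gamma(A)$ with $A\times\overline A$, letting $(a,b)$ stand for $(A\setminus\{a\})\cup\{b\}$. We call the sets $\{a\}\times\overline A$ \emph{rows} and the sets $A\times\{b\}$ \emph{columns}.

\begin{lemma}\label{lem:local}
Suppose that $G$ is arc-transitive and that $g\in G$ interchanges $A$ and $B$. Let $\Delta$ be the neighbourhood of $A$ in $P$, and let $L=\la H_A,g\ra$.
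\begin{enumerate}
\item $\Delta$ is a block for $G_A$ on $\Gamma(A)$ with stabiliser $H_A\neq G_A$, and $P$ is regular of valency $|H_A:G_{AB}|$.
\item The component of $P$ containing $e$ is $e^L$, and $P$ has $|H:L|$ components. In particular, this component is determined by $H_A$.
\item If $\Delta$ is a row or a column, then $P$ is a union of $K_{n-k+1}$ or of $K_{k+1}$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
As $g\in H$, the group $H$ is arc-transitive on $P$, with arc stabiliser $G_{AB}$. Hence $\Delta=B^{H_A}$ is a block with stabiliser $H_A$. A group acting arc-transitively on a connected graph is generated by a vertex stabiliser and an element reversing an edge at that vertex. So $L$ is the stabiliser in $H$ of the component containing $e$. For the same reason $\la G_A,g\ra=G$, whence $H_A\neq G_A$. Part (3) follows from (2) by comparing $\P$ with $\P_\cap$ and $\P_\cup$.
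\end{proof}

We keep the notation $\Delta$, $g$ and $L$ whenever $G$ is arc-transitive. Observe that $H=L$ if $L$ is maximal in $G$.

\section{Groups}\label{sec:groups}

Let $q=p^f$ with $p$ prime. Suppose that $p$ is odd and $2s$ divides $f$, and let $\sigma$ be the map $z\mapsto z^{p^s}$. Then $M(s,q)$ is the group of permutations
$$z\mapsto\frac{az^{\sigma^i}+b}{cz^{\sigma^i}+d}$$
of $\GF(q)\cup\{\infty\}$ in which $ad-bc$ is a nonzero square for $i$ even, and a nonsquare for $i$ odd.

We collect the known results that we need. Facts about the Mathieu groups and other small simple groups, including their maximal subgroups, are taken from \cite{atlas}.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item {\rm\cite[Theorem 9.1.2]{BCN}} $\Aut(\Gamma)$ is $S_n$ if $n>2k$, and is $S_n\times\la\tau\ra$ if $n=2k$, where $\tau$ is complementation.
\item {\rm\cite[Theorem 3.4]{DGLP}} The arc-transitive subgroups of $S_n$ are the $(k+1)$-transitive groups, together with $\PGammaL(2,8)$ when $(n,k)=(9,3)$.
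\item {\rm\cite{BP,Kantor,LW}} Let $G\leqslant S_n$ be $t$-homogeneous, where $2\leq t\leq n/2$. If $t\geq5$ then $G$ is $t$-transitive. If $n=2t$ then $G\geqslant A_n$ or $(n,G)=(6,\PGL(2,5))$. If $t=3$ and $G$ is not $3$-transitive, then either $\PSL(2,q)\leqslant G\leqslant\PSigmaL(2,q)$ with $n-1=q\equiv3\pmod4$, or $G$ is $\AGL(1,8)$, $\AGammaL(1,8)$ or $\AGammaL(1,32)$.
\item {\rm\cite[Chapter 7]{DM}, \cite[Theorem 2.1]{GPZ}} A $3$-transitive group of degree $n$ not containing $A_n$ is one of the following: $M_{12}$ or $M_{24}$ ($5$-transitive); $M_{11}$ or $M_{23}$ ($4$-transitive); $M_{11}$ of degree $12$, $M_{22}$, $\Aut(M_{22})$, $\AGL(d,2)$, $C_2^4\rtimes A_7$, $M(s,q)$, or a group between $\PGL(2,q)$ and $\PGammaL(2,q)$ (not $4$-transitive).
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{dickson}; see \cite[Theorems A--D]{faber}}]\label{thm:dickson}
Let $K\leqslant\PGL(2,q)$. If $p$ does not divide $|K|$, then $K$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. If $p$ divides $|K|$, then one of the following holds:
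\begin{enumerate}
\item $K$ fixes a point of the projective line;
\item $p=2$ and $K$ is dihedral of twice odd order;
\item $K$ is conjugate in $\PGL(2,q)$ to $\PSL(2,q_0)$ or $\PGL(2,q_0)$ for a subfield $\GF(q_0)$;
\item $q$ is a power of $9$ and $K$ is conjugate in $\PGL(2,q)$ to a subgroup $A_5$ of $\PSL(2,9)$.
\end{enumerate}
\end{theorem}

A subgroup of $S_n$ is edge-transitive exactly when it is transitive on the ordered partitions of $X$ with parts of sizes $k-1$, $2$ and $n-k-1$. For such subgroups the next theorem can therefore be read off from the work of Andr\'e, Ara\'ujo and Cameron \cite{AAC}. We give a short proof that also allows for $\tau$.

\begin{theorem}\label{thm:groups}
A subgroup of $\Aut(\Gamma)$ is edge-transitive if and only if it contains one of the following subgroups of $S_n$:
\begin{enumerate}
\item[(a)] a $(k+2)$-transitive group, where $n\geq5$;
\item[(b)] $M_{20+k}$ with $n=20+k$ and $k\leq4$; or $\AGL(d,2)$ with $d\geq3$, or $C_2^4\rtimes A_7$, where $k=2$;
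\item[(c)] $M_{12}$ with $k=4$; $A_6$, $\PGammaL(2,8)$ or $M_{11}$ with $k=3$ and $n=6,9,11$ respectively; or $M_{11}$ with $(n,k)=(12,2)$;
\item[(d)] $\PGL(2,q)$ or $M(s,q)$, where $k=2$ and $n-1=q\geq4$;
\item[(e)] $\PSL(2,q)$ with $n-1=q\equiv3\pmod4$, or $\AGammaL(1,8)$ with $n=8$, where $k=2$.
\end{enumerate}
The groups in {\rm(a)--(d)} are arc-transitive, and those in {\rm(e)} are regular on edges.
\end{theorem}
\begin{proof}
The groups in (a)--(d) are arc-transitive by Theorem \ref{thm:known}(2). In (e), a point stabiliser is regular on the unordered pairs of remaining points, so the group is regular on edges.

Let $G$ be edge-transitive and put $\hat G=G\cap S_n$. Since $\Gamma$ is connected and contains triangles, $G$ is vertex-transitive. So is $\hat G$, for otherwise its two orbits would be joined by some edge, hence by every edge, and $\Gamma$ would be bipartite. If $n\geq5$ and $\hat G$ is arc-transitive, then $\hat G$ contains a group in (a)--(d) by Theorem \ref{thm:known}(2),(4). Here we use that $A_n$ is $(k+2)$-transitive unless $(n,k)$ is $(5,2)$ or $(6,3)$, and that $A_5=\PGL(2,4)$.

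Suppose that $n=2k$. The number of edges of $J(6,3)$ is $90$, which does not divide $2|\PGL(2,5)|$. So $\hat G\geqslant A_n$ by Theorem \ref{thm:known}(3). Then either $n\geq6$ and $\hat G$ is arc-transitive, or $n=4$ and $G$ contains $A_4=\PSL(2,3)$.

It remains to treat the case where $n>2k$ and $G=\hat G$ reverses no edge. The stabiliser of $A\cup B$ is then $2$-homogeneous on $A\cup B$ and interchanges no two of its points, so it induces a group of odd order. Thus $k+1$ and $\binom{k+1}{2}$ are odd, that is, $k+1\equiv3\pmod4$. The same argument on $\overline{A\cap B}$ gives $n-k+1\equiv3\pmod4$. If $k\geq6$ then $G\geqslant A_n$, which is arc-transitive. Hence $k=2$, $n\geq8$, and $G$ is $3$-homogeneous but not $3$-transitive. The orders of $\AGL(1,8)$ and $\AGammaL(1,32)$ are less than the respective numbers of edges, $168$ and $14880$. So $G$ contains a group in (e).
\end{proof}

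\section{Alternating, symmetric and Jordan groups}

One observation deals with both (a) and (b) of Theorem \ref{thm:groups}.

\begin{lemma}\label{lem:jordan}
Let $G\leqslant S_n$ be $(k+1)$-transitive and preserve an $S(k+1,l,n)$, where $k+1\leq l<(n+k)/2$. Let $h$ be the block containing $A\cup B$, and suppose that $G_{(h)}$ is transitive on $\overline h$. Then either $P$ is a union of $K_{n-k+1}$, or $L\leqslant G_h$.
\end{lemma}
\begin{proof}
If $\Delta\subseteq A\times(h\setminus A)$, then $h$ is the only block containing all the sets in $\Delta\cup\{A\}$. So $H_A$ fixes $h$. As $g$ also fixes $h$, we get $L\leqslant G_h$.

Otherwise $\Delta$ contains some $(a,b)$ with $b\notin h$. Since $G_{(h)}\leqslant G_{AB}\leqslant H_A$, it contains $\{a\}\times\overline h$, which is more than half of a row. The intersection of two blocks of imprimitivity is again one, so its size divides the size of each. Hence $\Delta$ contains the whole row. As $H_A$ is transitive on $\Delta$, the set $\Delta$ is a union of rows. But $G_A$ induces the primitive group $S_k$ on the rows and $\Delta\neq\Gamma(A)$, so $\Delta$ is a single row.
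\end{proof}

\begin{proposition}\label{prop:high}
If $n\geq5$ and $G\leqslant S_n$ is $(k+2)$-transitive, then $P$ is a union of $K_2$, $K_{k+1}$ or $K_{n-k+1}$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:jordan} with $l=k+1$. If $L\leqslant G_{A\cup B}$ then $\Delta$ lies in a column, on which the column stabiliser induces $S_k$. So $\Delta$ is a single vertex or the whole column.
\end{proof}

\begin{proposition}\label{prop:jordan}\leavevmode
\begin{enumerate}
\item Let $G=M_{20+k}$, where $n=20+k$ and $2\leq k\leq4$. Then $P$ is $J(k+4,k)$ or a union of $K_2$, $K_{k+1}$, $K_5$ or $K_{n-k+1}$.
\item Let $k=2$ and $n=2^d\geq8$, and let $G$ be $\AGL(d,2)$ or, if $d=4$, $C_2^4\rtimes A_7$. Then $P$ has valency at most $2$, or is a union of $K_{n-1}$, or is $K_{2,2,2}$ or $2^{d-2}K_{2,2,2}$.
\end{enumerate}
The divisors $J(k+4,k)$, $K_{2,2,2}$ and $2^{d-2}K_{2,2,2}$ all occur.
\end{proposition}
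\begin{proof}
These are Jordan groups \cite[Section 7.4]{DM}: the hypotheses of Lemma \ref{lem:jordan} hold for the Witt design with $l=k+4$ in (1), and for the design of affine planes in (2). So we may assume that $L\leqslant G_h$. The component $e^L$ is then either $J(h,k)$, or a divisor of a transitive decomposition of $J(h,k)$ for the group induced by $G_h$.

(1) Here $G_h$ induces $A_{k+4}$ on $h$. By Proposition \ref{prop:high}, $e^L$ is $K_2$, $K_{k+1}$, $K_5$ or $J(h,k)$. In the last case $L=G_h$ is maximal, so $H=L$ and we have Construction \ref{con:design}.

(2) The graph $J(h,2)\cong K_{2,2,2}$ has valency $4$, so either $|\Delta|\leq2$ or $L=G_h$. Suppose that $L=G_h$. Write $G=V\rtimes G_0$ with $V$ the translation group, and take $h$ to be a subspace of $V$. Then $G_h=h\rtimes(G_0)_h$, where $(G_0)_h$ is maximal in $G_0$ and transitive on $V\setminus h$. Hence $H\cap V$ is $h$ or $V$. If it is $h$, then the image of $H$ in $G_0$ fixes $h$, so $H=G_h$ and $P=K_{2,2,2}$. If it is $V$, then $H=V\rtimes(G_0)_h$, and $P$ has one component for each of the $2^{d-2}$ cosets of $h$. Both subgroups contain $G_e$, so both divisors occur.
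\end{proof}

For alternating and symmetric groups we can list the decompositions themselves.

\begin{proposition}\label{prop:An}
Let $n\geq7$ and let $\P$ be an $A_n$-transitive decomposition of $J(n,k)$. Then $\P$ is the decomposition into single edges, or is $\P_\cap$, $\P_\cup$ or $\P_\ominus$, or one of the following holds:
\begin{enumerate}
\item $n=2k$ and the divisors are the pairs $\{e,e^\tau\}$;
\item $k=3$ and the divisors are the perfect matchings of the cliques in $\P_\cup$;
\item $n=2k+2$ and the divisors are the graphs $J(W,k)\cup J(\overline W,k)$ with $|W|=k+1$.
\end{enumerate}
All of these decompositions are $S_n$-transitive.
\end{proposition}
\begin{proof}
By \cite[Section 4]{DGLP}, every $A_n$-primitive decomposition with $n\geq7$ is $\P_\cap$, $\P_\cup$, $\P_\ominus$ or the one in (3). So $\P$ refines one of these.

Suppose that it refines (3), and that $P$ has edges in both $J(W,k)$ and $J(\overline W,k)$. The stabilisers of these edges lie in $H$, so $H$ contains $\Alt(\overline W)$ and $\Alt(W)$, and (3) holds.

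We may now assume that $\P$ refines $\P_\cap$, $\P_\cup$ or $\P_\ominus$. Then $P$ is a block for the action of the stabiliser of the larger divisor on its edges. These actions are, respectively, that of $A_{n-k+1}$ or $S_{n-k+1}$ on pairs, with $n-k+1\geq5$; that of $S_{k+1}$ on pairs; and that of $S_{n-2}$ on $(k-1)$-subsets. Each is primitive unless the subsets have half the size of the underlying set. In that case the only nontrivial blocks are complementary pairs, which give (2) and (1). The last assertion is clear.
\end{proof}

\section{The case $k\geq4$}

Only $G=M_{12}$ acting on $J(12,4)$ is left. Construction \ref{con:design} gives a divisor $J(6,4)$ with stabiliser $S_6$, and the normaliser $S_6.2$ of this subgroup gives $2J(6,4)$. By \cite[Construction 5.6]{DGLP} there is also a divisor $\Sigma$ with $165$ vertices, valency $8$ and stabiliser $M_{11}$. It is connected, because the subgroups of order $48$ in $M_{11}$ are maximal.

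\begin{proposition}\label{prop:M12}
Let $G=M_{12}$ and $k=4$. If $P$ has valency at least $3$, then $P$ is a union of $K_5$ or $K_9$, or is $J(6,4)$, $2J(6,4)$ or $\Sigma$.
\end{proposition}
\begin{proof}
Let $B$ correspond to $(a,b)$. The group $Q=G_{(A)}\cong Q_8$ is regular on $\overline A$, and $G_{A,b}\cong S_4$ is a complement to $Q$ in $G_A$. This complement is faithful on $\overline A$, so it acts on $Q$ as $\Aut(Q)$. Its normal four-group $V$ induces the inner automorphisms. The normal subgroup $O=Q\rtimes V$ of $G_A$ is regular on $\Gamma(A)$. So, writing $D=G_{AB}\cong S_3$, we have $H_A=E\rtimes D$ for a proper $D$-invariant subgroup $E$ of $O$, and the valency of $P$ is $|E|$.

Let $Z=Z(Q)$, which is the Frattini subgroup of $O$. Then $O/Z\cong Q/Z\times V$ is the sum of two copies of the absolutely irreducible $2$-dimensional $\GF(2)D$-module. It therefore has exactly three proper nonzero submodules. Their preimages are $Q$, $C_O(Q)\cong Q_8$ and $Z\times V$. As $|E|\geq3$ and $E\neq O$, the group $EZ$ is one of these three.

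If $Z\not\leqslant E$, then $EZ$ splits over $Z$, so $EZ=Z\times V$ and $E=[EZ,D]=V$. Then $\Delta$ is a column and the components are $K_5$.

If $Z\leqslant E$, there are three choices for $H_A$, each of valency $8$. We know three non-isomorphic connected divisors of valency $8$, namely $K_9$, $J(6,4)$ and $\Sigma$. By Lemma \ref{lem:local}(2) they account for all three choices. For $\Sigma$, the group $L=M_{11}$ is maximal. For $J(6,4)$ we have $L=S_6$. The maximal subgroups of $M_{12}$ of order divisible by $720$ have type $M_{11}$ or $A_6.2^2$, and $M_{11}$ has no subgroup $S_6$. So $H$ is $L$ or $N_G(L)=S_6.2$.
\end{proof}

\section{The case $k=3$}

Three groups remain. For $A_6$ acting on $J(6,3)$, there is a divisor $\Pet$ whose stabiliser is the maximal subgroup $\PSL(2,5)$ \cite[Example 4.3(2)]{DGLP}.

\begin{proposition}\label{prop:A6}
Let $G=A_6$ and $k=3$. Then $P$ is a matching, a union of $K_4$, or $\Pet$.
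\end{proposition}
\begin{proof}
We have $G_A=(\Alt(A)\times\Alt(\overline A))\rtimes G_{AB}$, where $G_{AB}$ has order $2$ and inverts the normal subgroup $C_3^2$. Exactly four subgroups lie strictly between $G_{AB}$ and $G_A$. Two give a row and a column. The other two are interchanged by the transposition on $A\cap B$, which normalises $G$ and fixes $A$ and $B$. So each of them gives the component $\Pet$, with $L$ maximal.
\end{proof}

Next let $G=M_{11}$ act on $J(11,3)$. Construction \ref{con:design} gives $J(5,3)\cong J(5,2)$, with stabiliser $S_5$. By \cite[Constructions 6.10 and 6.11]{DGLP} there are also the following divisors:
\begin{itemize}
\item a graph $\Pi$ with $55$ vertices and valency $6$, with stabiliser $\PSL(2,11)$;
\item $11\,\Pet$, with stabiliser $\PSL(2,11)$;
\item $2\,\Pet$, with stabiliser $S_5$; here $L\cong A_5$ has orbits of lengths $5$ and $6$ on $X$.
\end{itemize}
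Taking $H$ to be this $A_5$ gives a single Petersen graph. We need one further example.

\begin{construction}\label{con:paley9}
The group $G_{A\cap B}$ acts faithfully as $\AGammaL(1,9)$ on the nine vertices containing $A\cap B$. Label them by $\GF(9)$ so that $A$ and $B$ are $0$ and $1$. Let $H$ consist of the maps $z\mapsto az+b$ and $z\mapsto az^3+b$ with $a$ a nonzero square. Then $|H|=72$ and $G_e\leqslant H$, and $P$ is the Paley graph $K_3\,\square\,K_3$ of order $9$.
\end{construction}

\begin{proposition}\label{prop:M11}
Let $G=M_{11}$ and $(n,k)=(11,3)$. If $P$ has valency at least $3$, then $P$ is a union of $K_4$ or $K_9$, or is one of $\Pet$, $2\,\Pet$, $11\,\Pet$, $K_3\,\square\,K_3$, $J(5,2)$ and $\Pi$.
\end{proposition}
\begin{proof}
Here $G_A\cong\GL(2,3)$ and $G_{AB}=\la r\ra$ has order $2$. The central involution $-1$ lies in $G_{(A)}\cong Q_8$, which is regular on $\overline A$. So $r\neq-1$, and $r$ maps to a transposition in $\PGL(2,3)\cong S_4$. The proper subgroups of $S_4$ containing a given transposition are one each of $C_2$, $C_2^2$ and $D_8$, and two copies of $S_3$. Their preimages have orders $4$, $8$, $16$, $12$ and $12$, the last two being dihedral.

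Suppose that $-1\notin H_A$. Every subgroup of order $8$ in $\GL(2,3)$ has an element with square $-1$, so $H_A\times\la-1\ra$ has order $4$ or $12$. Each of the two groups of order $12$ has just one subgroup of order $6$ containing $r$. Altogether there are six choices for $H_A$ of valency at least $3$, and the valencies are $3,3,4,6,6,8$.

The graph $\Pi$ is connected, as $D_{12}$ is maximal in $\PSL(2,11)$. So by Lemma \ref{lem:local}(2) the six components are $K_4$, $\Pet$, $K_3\,\square\,K_3$, $J(5,2)$, $\Pi$ and $K_9$. For $J(5,2)$ and $\Pi$, the group $L$ is maximal.

The maximal subgroups of $G$ are $M_{10}$, $\PSL(2,11)$, $M_9\rtimes C_2$, $S_5$ and $\GL(2,3)$. For the component $\Pet$, the group $L\cong A_5$ fixes no point. So any maximal subgroup of $G$ containing it is $S_5$ or $\PSL(2,11)$, and contains it maximally. Thus $|H:L|$ is $1$, $2$ or $11$.

For $K_3\,\square\,K_3$, the group $L$ has order $72$. Its orbits on $X$ have lengths $2$ and $9$, since $r$ is nontrivial on $A\cap B$ by sharp $4$-transitivity. So its only maximal overgroup is $G_{A\cap B}$, in which it has index $2$. As $G_{A\cap B}$ gives valency $8$, we have $H=L$.
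\end{proof}

Finally let $G=\PGammaL(2,8)$ act on $J(9,3)$, and put $T=\PSL(2,8)$. The three $T$-orbits on edges form a decomposition. There is also a decomposition into Heawood graphs, with stabiliser a maximal subgroup of order $42$ \cite[Construction 6.13]{DGLP}.

\begin{proposition}\label{prop:PGammaL}
Let $G=\PGammaL(2,8)$ and $k=3$. If $P$ has valency at least $3$, then $P$ is a union of $K_4$, or is $K_7$, a $T$-orbit or the Heawood graph.
\end{proposition}
\begin{proof}
The group $G_A=T_A\times G_{(A)}\cong S_3\times C_3$ is regular on $\Gamma(A)$. So $H_A$ contains one of the four subgroups $C$ of order $3$ in $G_A$. The element $g$ is an involution, and hence lies in $T$. It does not normalise $C$, since $C$ does not fix $B$.

If $C\leqslant T$, then the only maximal subgroup of $T$ containing $C$ is $N_T(C)\cong D_{18}$. So $\la C,g\ra=T$ and $H=T$. If $C=G_{(A)}$, then $\la C,g\ra$ lies in $G_{A\cap B}\cong\AGL(1,7)$. The subgroups of order $6$ in this group are cyclic, so $\la C,g\ra=G_{A\cap B}$. This is maximal in $G$, and $P=K_7$.

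Suppose that $H_A$ contains neither of these two normal subgroups of $G_A$. Then $C$ is its only subgroup of order $3$. No involution of $G_A$ normalises $C$, so $H_A=C$. The two choices for $C$ are accounted for by the components $K_4$ and the Heawood graph. For the latter, $L$ is maximal.
\end{proof}

\section{The case $k=2$}

\begin{proposition}\label{prop:M1112}
Let $G=M_{11}$ and $(n,k)=(12,2)$. Then $P$ has valency at most $2$ or is a union of $K_{11}$.
\end{proposition}
\begin{proof}
The group $G_{AB}\cong S_3$ is maximal in $G_{(A)}\cong A_5$, which has index $2$ in $G_A$. So either $|H_A:G_{AB}|\leq2$, or $H_A=G_{(A)}$ and $\Delta$ is a row.
\end{proof}

For the rest of this section, $X=\GF(q)\cup\{\infty\}$ with $q\geq4$, and $G$ is $\PGL(2,q)$ or $M(s,q)$. Take $A=\{\infty,0\}$, $B=\{\infty,1\}$ and $g:z\mapsto1-z$. The group $G_{AB}$ is trivial for $\PGL(2,q)$, and is $\la\sigma^2\ra$ for $M(s,q)$. If $U$ is an additive group and $S=-S\subseteq U\setminus\{0\}$, then $\Cay(U,S)$ is the graph on $U$ that joins $u$ and $v$ when $u-v\in S$.

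\begin{construction}\label{con:cayley}
Let $R$ be a nontrivial subgroup of $\GF(q)^*$ containing $-1$, and let $U$ be an additive subgroup of $\GF(q)$ with $1\in U=RU$. Let $K$ be the group of maps $z\mapsto mz+u$ with $m\in R$ and $u\in U$.
\begin{enumerate}
\item For $G=\PGL(2,q)$, put $H=K$ and $S=R$.
\item For $G=M(s,q)$, suppose that $R$ consists of squares and $U^{\sigma^2}=U$. Put $H=K\la\sigma^2\ra$ and $S=R$.
\item For $G=M(s,q)$, suppose that $R$ consists of squares and that $c$ is a nonsquare with $c^{p^s+1}\in R$ and $cU^\sigma=U$. Put $H=K\la z\mapsto cz^\sigma\ra$ and $S=R\cup cR$.
\end{enumerate}
In (3), the square of the extra generator is $z\mapsto c^{p^s+1}z^{\sigma^2}$, so $\sigma^2\in H$. Hence $G_e\leqslant H<G$ in each case. The vertices of $P$ are the pairs $\{\infty,u\}$ with $u\in U$, and $P\cong\Cay(U,S)$.
\end{construction}

These decompositions refine $\P_\cap$, so they come from decompositions of $K_q$ of the kind studied in \cite{sibley}. For $U=\GF(q)$, the divisors include the generalised Paley graphs and their twisted versions \cite{LLP}, and the graphs of Peisert \cite{peisert}.

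\begin{construction}\label{con:subfield}
Let $\GF(q_0)$ be a subfield of $\GF(q)$ with $q_0\geq3$.
\begin{enumerate}
\item The images of $\GF(q_0)\cup\{\infty\}$ under $\PGL(2,q)$, called \emph{sublines}, form a $G$-invariant $S(3,q_0+1,q+1)$. For $q_0<q$, Construction \ref{con:design} gives the divisor $J(q_0+1,2)$, as in \cite{DGLP}.
\item If $q_0\equiv1\pmod4$, then $g\in\PSL(2,q_0)$, and $H=\PSL(2,q_0)G_{AB}$ gives $P=\Theta(q_0)$. The case $q_0=q$ appears in \cite{CGP,DGLP}.
\item Let $q_0=9$. A subgroup $K\cong A_5$ of $\PSL(2,9)$ acts on $\GF(9)\cup\{\infty\}$ as on the vertices of a Petersen graph. After conjugating in $\PGL(2,9)$, we may assume that $A$ and $B$ are edges of this graph. The element of $K_\infty$ interchanging $0$ and $1$ is then $g$, and $G_{AB}$ centralises $K$. So $H=KG_{AB}$ gives $P=\Line(\Pet)$.
\end{enumerate}
\end{construction}

To show that there are no other divisors of valency at least $3$ we use two lemmas. The first is a familiar step in the proof of Theorem \ref{thm:dickson}.

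\begin{lemma}\label{lem:affine}
Let $K\leqslant\AGL(1,q)$. Put $U=\{u\mid(z\mapsto z+u)\in K\}$ and $R=\{m\mid(z\mapsto mz)\in K\}$, and suppose that $R\neq1$. Then $U$ is a vector space over the subfield generated by $R$, and $K=\{z\mapsto mz+u\mid m\in R,\ u\in U\}$. Moreover, $U$ is the set of points of $\GF(q)$ fixed by some nontrivial element of $K$.
\end{lemma}
\begin{proof}
The additive group $U$ is invariant under $R$, which proves the first claim. Let $1\neq m\in R$, and let $\alpha:z\mapsto az+b$ lie in $K$. The conjugate $z\mapsto az+mb$ also lies in $K$, and differs from $\alpha$ by translation by $(m-1)b$. So $b\in U$, and then $a\in R$. Finally, $z\mapsto mz+u$ has the fixed point $u/(1-m)$, and this ranges over $U$ as $u$ does.
\end{proof}

Given $H$, put $K=H\cap\PGL(2,q)$, a normal subgroup of $H$ containing $g$. Let $R=\{m\mid(z\mapsto mz)\in K\}$, and let $S$ be the orbit of $1$ under $H_{\infty,0}$. The valency of $P$ is $|S|$ if $H_A$ fixes $\infty$, and is $2|S|$ otherwise.

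\begin{lemma}\label{lem:twist}
Either $S=R$, or $G=M(s,q)$ and $H$ contains a map $z\mapsto cz^\sigma$ such that $c$ is a nonsquare, $S=R\cup cR$ and $1\neq c^{p^s+1}\in R$. In particular, if $R=1$ then $|S|=1$.
\end{lemma}
\begin{proof}
We may assume that $G=M(s,q)$. An element of $H_{\infty,0}$ has the form $z\mapsto az^{\sigma^i}$. As $\sigma^2\in H$, we can take $i\in\{0,1\}$ without changing the image $a$ of $1$. The elements with $i=0$ contribute $R$ to $S$. If there is one with $i=1$, say $z\mapsto cz^\sigma$, then $c$ is a nonsquare and these elements contribute $cR$. Squaring this map shows that $c^{p^s+1}\in R$. Since $p^{2s}-1$ divides $q-1$, the number $p^s+1$ divides $(q-1)/2$. But $c^{(q-1)/2}=-1$, so $c^{p^s+1}\neq1$.
\end{proof}

\begin{proposition}\label{prop:PGL}
Let $G$ be $\PGL(2,q)$ or $M(s,q)$. If $P$ has valency at least $3$, then $P$ is one of the divisors in Constructions $\ref{con:cayley}$ and $\ref{con:subfield}$.
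\end{proposition}
\begin{proof}
We have $|S|\geq2$, so $R\neq1$ by Lemma \ref{lem:twist}. Apply Lemma \ref{lem:affine} to $K_\infty$. Since $g\in K_\infty$, we get $1\in U$ and $-1\in R$.

Suppose first that $H$ fixes $\infty$. Then $H$ normalises $K=K_\infty$, so it preserves $U$ by the last part of Lemma \ref{lem:affine}. Therefore $P\cong\Cay(U,S)$. If $G=M(s,q)$ then $K\leqslant\PSL(2,q)$, so $R$ consists of squares. The other conditions in Construction \ref{con:cayley} follow from Lemma \ref{lem:twist} and the $H$-invariance of $U$.

Now suppose that $H$ moves $\infty$. Each element of order $p$ in $K$ has a unique fixed point; let $\Omega$ be the set of these points. It is $H$-invariant and contains $\infty$, so $|\Omega|>1$ and $K$ fixes no point. If $p=2$, then $|U|\geq4$ because $R\neq1$, so $4$ divides $|K|$. Thus $K$ is as in (3) or (4) of Theorem \ref{thm:dickson}, and $\Omega$ is a subline of size $q_0+1$, where $q_0=9$ in case (4).

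If a nontrivial element of $\PGL(2,q_0)$ fixes a point of $\GF(q_0)\cup\{\infty\}$, then all its fixed points lie in that set. Hence $\infty\in\Omega$ and $R\neq1$ give $0\in\Omega$, and then $1=0^g\in\Omega$. It follows that $\Omega=\GF(q_0)\cup\{\infty\}$, that $K\leqslant\PGL(2,q_0)$ with $q_0\geq3$, and that $P\subseteq J(\Omega,2)$.

If $K=\PGL(2,q_0)$, then $P=J(\Omega,2)$. If $K=\PSL(2,q_0)$ with $q_0$ odd, then $g\in K$ forces $q_0\equiv1\pmod4$. In this case $K$ has two orbits on the edges of $J(\Omega,2)$, so $P$ is $\Theta(q_0)$ or $J(\Omega,2)$. Note that $P=J(\Omega,2)$ requires $q_0<q$.

Finally let $K\cong A_5$ and $q_0=9$. The subdegrees of $K$ on $\Omega$ are $1$, $3$ and $6$. Since $K_{\infty,0}\neq1$, the pair $A$ is an edge of the $K$-invariant Petersen graph on $\Omega$, and so is $B=A^g$. The group $H$ normalises $K$, and hence preserves this graph. As $K$ is transitive on the edges of its line graph, $P=\Line(\Pet)$.
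\end{proof}

In \cite[Construction 8.27]{DGLP} the divisors below are shown to be matchings or unions of cycles. Whether cycles occur is left open in \cite[Remark 8.28]{DGLP}. They do not.

\begin{corollary}\label{cor:remark}
Let $G=M(s,q)$ and $H=N_G(\PSL(2,q_0))$, where $q=q_0^r$ with $r$ an odd prime. Let $e'=\{\{\infty,w_1\},\{\infty,w_2\}\}$ with $w_1,w_2\notin\GF(q_0)$, and suppose that $G_{e'}\leqslant H$. Then the $H$-orbit of $e'$ is a matching.
\end{corollary}
\begin{proof}
The group $H$ preserves $\GF(q_0)\cup\{\infty\}$, so $H_{\{\infty,w_1\}}$ fixes $\infty$. Also $H\cap\PGL(2,q)\leqslant\PGL(2,q_0)$, and only the identity of this group fixes both $\infty$ and $w_1$. Move $(\infty,w_1,w_2)$ to $(\infty,0,1)$ by an element of $G$. Then $R=1$ and the valency is $|S|$, which is $1$ by Lemma \ref{lem:twist}.
\end{proof}

\section{Completing the case $k=2$: $G$ regular on edges}

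In this section $G$ is $\PSL(2,q)$ with $q\equiv3\pmod4$, or is $\AGammaL(1,8)$. Since $G_e=1$, every proper subgroup $H$ and every edge $e$ give a decomposition. Point stabilisers in $G$ have odd order, and only the identity fixes three points. Consequently, if $H_x$ is nontrivial and fixes a second point $x'$, then $N_H(H_x)=H_{\{x,x'\}}$.

\begin{construction}\label{con:poly}
Suppose that $H<G$ is isomorphic to $A_4$, $S_4$, $A_4\times C_2$ or $A_5$. Suppose also that $H_x$ has order $m\in\{3,5\}$ and fixes a second point $x'$. Choose an involution $t\in H\setminus N_H(H_x)$ and put $y=x^t$, so that $y\notin\{x,x'\}$. Let $P=e^H$, where either
\begin{enumerate}
\item $e=\{\{x,x'\},\{x,y\}\}$, or
\item $e=\{\{x,y\},\{x,y^u\}\}$ for some nontrivial $u\in H_x$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:poly}
As $t$ and $u$ vary, Construction $\ref{con:poly}$ yields exactly the following divisors.
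\begin{center}\upshape
\begin{tabular}{|llll|}
\hline
$H$ & $m$ & Case (1) & Case (2)\\
\hline\hline
$A_4$ & $3$ & $\Sub(K_4)$ & $K_{2,2,2}$\\
$S_4$, $A_4\times C_2$ & $3$ & $\Sub_2(K_4)$ & $2K_{2,2,2}$, $\Line(\text{cube})$\\
$A_5$ & $3$ & $\Sub_2(\Pet)$, $\Sub(J(5,2))$ & $5K_{2,2,2}$, $\Line(\text{dodecahedron})$\\
$A_5$ & $5$ & $\Sub_2(K_6)$ & $\Line(\text{dodecahedron})$, $\Phi$\\
\hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
(1) The two ends of $e$ have stabilisers $N=N_H(H_x)$ and $\la t\ra$ in $H$. These have different orders, so the ends lie in different $H$-orbits. Thus $P$ is obtained by subdividing each edge of a multigraph on the cosets of $N$. This multigraph has $|H|/2$ edges, permuted transitively by $H$, and one of them joins $N$ to $Nt$.

Unless $(H,m)=(A_5,3)$, the action of $H$ on the cosets is $2$-transitive. Its degree is $4$ for $m=3$ and $6$ for $m=5$, and counting edges gives the stated graphs. For $(A_5,3)$, the cosets are the $2$-subsets of a $5$-set. An involution can move a given $2$-subset either to a disjoint one or to one that meets it. The $30$ edges then cover $\Pet$ twice or $J(5,2)$ once.

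(2) Let $\Lambda$ be the graph with vertex set $x^H$ and edge set $\{x,y\}^H$. It is $H$-arc-transitive of valency $m$, and $P$ is an $H$-orbit on the edges of $\Line(\Lambda)$.

Let $m=3$. Then $H_x$ is transitive on the three pairs of edges at $x$, so $P=\Line(\Lambda)$. The group $F=\la H_x,t\ra$ does not normalise $H_x$, so $F\cong A_4$ or $F=H$. Both possibilities occur for suitable $t$. The graph $\Lambda$ has $|H:F|$ components, each with $|F|/3$ vertices. These are connected arc-transitive cubic graphs on $4$, $8$ or $20$ vertices. In the last case the graph is not bipartite, as $F=A_5$ has no subgroup of index $2$. So the components are $K_4$, the cube or the dodecahedron respectively. Finally, $\Line(K_4)=K_{2,2,2}$.

Let $m=5$. Then $H$ acts on $x^H$ as the rotation group of an icosahedron acts on its vertices. Both orbital graphs of valency $5$ are icosahedra, so $\Lambda$ is one. There are two $H$-orbits on pairs of meeting edges, according to whether or not the edges lie in a common face. Both occur as $u$ varies, and they give $\Line(\text{dodecahedron})$ and $\Phi$.
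\end{proof}

\begin{proposition}\label{prop:half}
Let $G$ be as in Theorem $\ref{thm:groups}${\rm(e)}. Then $P$ is a matching, a union of stars or of cycles, $K_{n-1}$, or one of the graphs listed for $G$ in Table $\ref{tab:edge}$. All the graphs in that table occur.
\end{proposition}
\begin{proof}
Write $A=\{x,y_1\}$ and $B=\{x,y_2\}$, and assume that $P$ is not a matching or a union of stars or cycles. The group $H$ is regular on the edges of $P$. If $B\notin A^H$, then $P$ is bipartite with valencies $|H_A|$ and $|H_B|$. If $B\in A^H$, then $P$ is regular of valency $2|H_A|$. Hence $H_A$ and $H_B$ are nontrivial.

If both have order $2$, then $B=A^h$ for some $h\in H$, as $P$ is not a union of cycles. The involution in $H_A$ interchanges $x$ and $y_1$, so we may choose $h$ to fix $x$. This proves that
\begin{equation}\label{eq:rot}
|H_A|=|H_B|=2\quad\text{implies}\quad y_2\in y_1^{H_x}.
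\end{equation}
If $H_A$ or $H_B$ has order greater than $2$, then it meets $H_x$ nontrivially. So $H_x\neq1$ in all cases. We now consider three situations.

\emph{(i) $H$ fixes a point.} Then $|H|$ is odd, so $H_A$ fixes $A$ pointwise and $H_B$ fixes $B$ pointwise. As these groups are nontrivial, the fixed point of $H$ lies in $A\cap B$, and so is $x$. If $G=\AGammaL(1,8)$, then $H_A$ and $H_B$ are distinct subgroups of order $3$ in $G_x$. Hence $H=G_x$ and $P=K_7$. If $G=\PSL(2,q)$, conjugate in $\PGL(2,q)$ so that $(x,y_1,y_2)=(\infty,0,1)$. Lemma \ref{lem:affine} applies to $H$ because $H_A\neq1$, and it gives $1\in U$ because $H_B\neq1$. Thus $P\cong\Cay(U,R\cup-R)$, a graph from Construction \ref{con:cayley}(1).

\emph{(ii) $G=\PSL(2,q)$ and $H$ is conjugate in $\PGL(2,q)$ to $\PSL(2,q_0)$.} Let $\Omega$ be the subline preserved by $H$. The finite fixed points of a nontrivial element of $\PSL(2,q_0)$ lie in $\GF(q_0^2)$. As $q$ is an odd power of $q_0$, it follows that $H$ is semiregular on $X\setminus\Omega$. Hence $x\in\Omega$. A nontrivial element of $H_A$ either fixes $y_1$ or maps $x$ to $y_1$, so $y_1\in\Omega$. Likewise $y_2\in\Omega$. Since $q_0\equiv3\pmod4$, the group $H$ is edge-transitive on $J(\Omega,2)$, and $P\cong J(q_0+1,2)$.

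\emph{(iii) $H_x$ fixes a second point $x'$.} If $y_i\neq x'$, then $H_{x,y_i}=1$. So $H_{\{x,y_i\}}$ is generated by an involution $t$ with $x^t=y_i$, and $t\notin N_H(H_x)$. This applies to at least one $i$, so $H_x$ is not normal in $H$. If one of the $y_i$ is $x'$, then $e$ has the form in Construction \ref{con:poly}(1). If neither is, then by \eqref{eq:rot} it has the form in Construction \ref{con:poly}(2).

Let $G=\PSL(2,q)$. Then $q$ is not a power of $9$, and $G$ contains no conjugate of $\PGL(2,q_0)$. So if $p$ divides $|H|$, Theorem \ref{thm:dickson} puts us in (i) or (ii). Otherwise $H_x$ is a nontrivial subgroup of $\AGL(1,q)$ of order prime to $p$, and (iii) holds. Subgroups of odd order in cyclic and dihedral groups are normal, so $H$ is $A_4$, $S_4$ or $A_5$. Hence $P$ is given by Lemma \ref{lem:poly}.

The group $G$ always contains $A_4$. It contains $S_4$ exactly when $q\equiv7\pmod8$, and $A_5$ exactly when $q\equiv\pm1\pmod5$ \cite{dickson}. An element of odd prime order $m$ has two fixed points exactly when $m$ divides $q-1$. So the congruences in Table \ref{tab:edge} are precisely the conditions under which Construction \ref{con:poly} applies. The first two rows of that table occur because $\PGL(2,q)$-transitive decompositions are $G$-transitive.

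Now let $G=\AGammaL(1,8)$, with translation group $V$. If $7$ divides $|H|$, then $H\cap V$ is $1$ or $V$. In the first case $H$ has a normal subgroup of order $7$, and so (i) holds. In the second, $H=\AGL(1,8)$. If $7$ does not divide $|H|$, then $|H_x|=3$ and $H=(H\cap V)\rtimes H_x$. We may take $x=0$ and $H_x=\la z\mapsto z^2\ra$, so (iii) holds with $x'=1$. As $H_x$ is not normal in $H$, the invariant subspace $H\cap V$ is either the kernel of the trace map or $V$. These two choices give $H\cong A_4$ and $H\cong A_4\times C_2$, and Lemma \ref{lem:poly} applies to each.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The group $G$ contains a group $G_1$ listed in Theorem \ref{thm:groups}, and $\P$ is $G_1$-transitive. Types (a) and (b) are covered by Propositions \ref{prop:high} and \ref{prop:jordan}. Type (c) is covered by Propositions \ref{prop:M12}, \ref{prop:A6}, \ref{prop:M11}, \ref{prop:PGammaL} and \ref{prop:M1112}. Types (d) and (e) are covered by Propositions \ref{prop:PGL} and \ref{prop:half}. If $G$ is arc-transitive then the divisors are regular, so no star other than $K_2$ is a component. Each entry of the tables was constructed in or before the corresponding proposition.
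\end{proof}

\section{Vertex-transitive groups}

We prove Theorem \ref{thm:wild} by altering $\P_\cap$ on a few regular orbits of edges.

\begin{proof}[Proof of Theorem $\ref{thm:wild}$]
Let $\Lambda$ have vertices $1,\ldots,m$, and let $a_i$ be the square of the $i$th prime. Let $p\equiv3\pmod4$ be a large prime, with $p>a_m^2$. If $k=2$, take $X=\GF(p)$, $G=\AGL(1,p)$ and $Y=\{0\}$. If $k=3$, take $X=\GF(p)\cup\{\infty\}$, $G=\PSL(2,p)$ and $Y=\{\infty,0\}$. In both cases $G$ is vertex-transitive. It is also primitive on the set $\Omega$ of $(k-1)$-subsets of $X$; for $k=3$ this is the maximality of $D_{p-1}$ in $\PSL(2,p)$ for $p\geq13$ \cite{dickson}. Put $A_i=Y\cup\{a_i\}$.

We claim that the edges $\{A_i,A_j\}$ lie in distinct regular $G$-orbits. Suppose that $h\in G$ maps $(A_i,A_j)$ to $(A_{i'},A_{j'})$, where $i\neq j$. Then $h$ fixes $Y$. So $h$ is $z\mapsto\lambda z$ or, when $k=3$, possibly $z\mapsto\lambda/z$ with $\lambda$ a nonsquare. The second map sends squares to nonsquares, and is ruled out. The first gives $a_ia_{j'}\equiv a_ja_{i'}\pmod p$, and this is an equality of integers since $p>a_m^2$. Unique factorisation gives $i=i'$ and $j=j'$, so $h=1$. This proves the claim.

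Since $|G_{A_i}|\leq3$, at most $3m^2$ elements of $G$ map some $A_i$ to some $A_j$. For $k=2$, a nontrivial element fixes at most one of the $p$ members of $\Omega$. For $k=3$, it fixes at most $(p+3)/2$ of the $p(p+1)/2$ members. So for large $p$ we can choose $\omega\in\Omega$ that is contained in no $A_i$, and is fixed by no nontrivial element mapping some $A_i$ to some $A_j$.

Define a map $\pi$ from the edges of $\Gamma$ to $\Omega$ as follows. For each edge $\{i,j\}$ of $\Lambda$ and each $h\in G$, let $\pi(\{A_i,A_j\}^h)=\omega^h$. For every other edge let $\pi(\{A,B\})=A\cap B$. By the claim, $\pi$ is well defined and commutes with the action of $G$. Its fibres therefore form a $G$-primitive decomposition.

Consider an edge of $\pi^{-1}(\omega)$ at the vertex $A_i$. Since $\omega\not\subseteq A_i$, it has the form $\{A_j,A_l\}^h$, where $\{j,l\}$ is an edge of $\Lambda$, $h\in G_\omega$ and $A_j^h=A_i$. The choice of $\omega$ forces $h=1$. Hence $A_1,\ldots,A_m$ are the vertices of a component of $\pi^{-1}(\omega)$ isomorphic to $\Lambda$.
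\end{proof}

\end{document}
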